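\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}

\title[Takens Theorem with the optimal center exponent]{Nonautonomous Takens Theorem with the optimal center exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the nonautonomous Takens Theorem of Dragi\v cevi\'c, Tang and Zhang, a $C^k$ conjugacy requires non-resonance conditions up to a large, non-explicit order $N$, and each condition contains the $N$-th power of the center part of the dichotomy spectrum. We prove that the $k$-th power suffices. For $k\ge2$, only multi-indices whose entries are all at most $k$ have to be considered, and $C^{(r+1)k+1}$ smoothness is enough, where $r$ is the number of hyperbolic spectral intervals. The power $k$ is optimal, and the order and the smoothness are optimal up to a factor that tends to $1$ as $r,k\to\infty$. For $r=1$, and for saddles with two spectral intervals and a neutral center, the conditions are necessary and sufficient.

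\vskip 0.2cm
\noindent{\bf AMS subject classification:} 37D10, 37C15, 37C60
\end{abstract}

\maketitle

\section{Introduction}

\noindent The smooth linearization problem asks when a differentiable change of coordinates turns a dynamical system into its linear part near a fixed point. Poincar\'e (\cite{Poin}) treated non-resonant analytic contractions. Sternberg (\cite{St1,St2}) showed that a hyperbolic diffeomorphism of $\R^d$ can be $C^k$ linearized if it is $C^N$ and its eigenvalues are non-resonant up to order $N$, where $N$ is large in terms of $k$ and of the eigenvalues. When a center direction is present, Takens (\cite{Tak}) obtained, under similar hypotheses, a $C^k$ conjugacy to a map that is linear in the stable and unstable variables.

For autonomous systems the hypotheses have been refined in several ways. Kondratiev and Samovol (\cite{KS,Sam79}) and Bronstein and Kopanskii (\cite{BK}) gave criteria for removing resonant monomials by $C^k$ transformations; see \cite{KL} for a recent treatment of the contracting analytic case. Sharp planar results are due to Stowe (\cite{Stowe}) and Samovol (\cite{Sam89}), and Belitskii (\cite{Bel}) showed that second order conditions suffice for $C^1$ linearization. Without non-resonance conditions, Lu, Xia, Zhang and Zhang (\cite{LXZZ}) recently reached the Takens normal form by a homeomorphism that is differentiable on the center manifold. A random version of Takens Theorem was proved in \cite{LL}.

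This paper concerns nonautonomous systems
\begin{equation}\label{sys}
F_n(x)=A_nx+f_n(x),\qquad x\in\R^d,\quad n\in\Z,
\end{equation}
where $f_n(0)=0$, $Df_n(0)=0$, and $A_n^{\pm1}$ are uniformly bounded. Eigenvalues are now replaced by the dichotomy spectrum. In the partially hyperbolic case it consists of a center interval $[a_0,b_0]=[\nu_-,\nu_+]$ and of $r\ge1$ hyperbolic intervals $[a_i,b_i]$, ordered so that
\[
0<a_1\le b_1<\dots<a_\ell\le b_\ell<\nu_-\le1\le\nu_+<a_{\ell+1}\le b_{\ell+1}<\dots<a_r\le b_r,
\]
with $0\le\ell\le r$. Let $x_0,x_s,x_u$ denote the center, stable and unstable variables. A \emph{Takens normal form} of \eqref{sys} is a sequence of maps
\begin{equation}\label{TNF}
\Lambda_n(x_0,x_s,x_u)=\big(w_n(x_0),\,A_n^s(x_0)x_s,\,A_n^u(x_0)x_u\big)
\end{equation}
with $\Lambda_n(0)=0$ and $D\Lambda_n(0)=A_n$. For $\tau\in\N_0^r$ put $|\tau|=\sum\tau_i$, $a^\tau=\prod_{i=1}^r a_i^{\tau_i}$ and $b^\tau=\prod_{i=1}^rb_i^{\tau_i}$, and write
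\[
[a,b]^\tau\cdot[\nu_-,\nu_+]^m:=[a^\tau\nu_-^m,\;b^\tau\nu_+^m].
\]
Let $e_1,\dots,e_r$ be the unit vectors of $\N_0^r$, and set $e_0:=0$.

Cuong, Doan and Siegmund (\cite{CDS}) proved a nonautonomous Sternberg Theorem. The work closest to ours is that of Dragi\v cevi\'c, Tang and Zhang (\cite{DTZ}). They proved that for each $k$ there is an $N$ such that a $C^{N+1}$ system \eqref{sys} is locally $C^k$ conjugated to a Takens normal form, provided that
\begin{equation}\label{DTZ}
\big([a,b]^\tau\cdot[\nu_-,\nu_+]^N\big)\cap[a_j,b_j]=\emptyset
\quad\text{for}\quad
\begin{cases}1\le|\tau|\le N,& j=0,\\ 2\le|\tau|\le N,& j=1,\dots,r.\end{cases}
\end{equation}
Their $N$ is not explicit, and their proof makes it depend on the linear part. The factor $[\nu_-,\nu_+]^N$ is invisible in the autonomous case, but it is very restrictive as soon as $\nu_-<\nu_+$. We determine the power of this factor that is really needed.

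\medskip
\noindent{\bf Main Theorem.} {\it Let $k\ge1$ and $\kappa:=\max\{k,2\}$. Suppose that
\begin{equation}\label{NR}
\big([a,b]^\tau\cdot[\nu_-,\nu_+]^k\big)\cap[a_j,b_j]=\emptyset
\end{equation}
for all $j=0,\dots,r$ and all $\tau\in\{0,\dots,\kappa\}^r$ with $\tau\ne e_j$. Then every $C^{r\kappa+k+1}$ system \eqref{sys} is locally $C^k$ conjugated to a Takens normal form. Moreover, for $k\ge2$:
\begin{itemize}
\item[(a)] If $r=1$, or if $r=2$, $\ell=1$ and $\nu_-=\nu_+=1$, then these conditions are also necessary for the conclusion to hold for all systems with the given spectrum.
\item[(b)] The power $k$ in \eqref{NR} cannot be replaced by any smaller real number, even for polynomial systems that satisfy the resulting conditions up to an arbitrarily high order.
\item[(c)] For $r\ge2$, neither the order $rk$ of the conditions nor the smoothness $(r+1)k+1$ can be replaced by a number less than $(r-1)(k-1)+1$.
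\end{itemize}}
\medskip

The theorem of \cite{DTZ} follows with the explicit value $N=r\kappa+k$ (Remark \ref{compare}). The hyperbolic case is included: take $\nu_\pm=1$ and omit $j=0$. We then obtain a Sternberg Theorem in which the order and the smoothness do not depend on the position of the spectrum. For $k\ge2$ we are not aware of such a bound on the smoothness in arbitrary dimension, even for autonomous saddles.

The proof in \cite{DTZ} follows the classical scheme. It removes the normal jets along the center manifold up to a high order and then applies the Belitskii--Samovol Theorem. This needs many more than $k$ derivatives in the center variable, which is the source of the power $N$. Instead, we keep $F_n$ fixed and solve $F_n\circ K_n=K_{n+1}\circ\Lambda_n$ for $K_n$, as in the parameterization method of Cabr\'e, Fontich and de la Llave (\cite{CFL}). The difficulty is to invert the homological operator with only $k$ derivatives and with no loss. We do this by expanding to order $\kappa$ in each spectral variable separately. Every piece of the expansion, including the remainders, then grows under the dynamics like a single monomial. The principle that a high power of one variable makes a resonance harmless is already present in Samovol's criterion (\cite{Sam79}).

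We do not obtain a necessary and sufficient condition for every spectrum. For smooth autonomous systems the criteria of \cite{Sam79,BK} tolerate some resonances with $\tau\in\{0,\dots,k\}^r$, so \eqref{NR} should not be expected to be necessary in general. We make no sharpness claim for $k=1$.

Section 2 contains the definitions and the function spaces, and Section 3 the center manifold. In Section 4 we solve the homological equations and construct the conjugacy. Statements (a)--(c) are proved in Section 5.

\section{Preliminaries}

\noindent Let $\mathcal A(m,n)$ be the cocycle generated by $(A_n)$, so that $\mathcal A(n,n)=\Id$ and $\mathcal A(m+1,n)=A_m\mathcal A(m,n)$.

\begin{df}
The sequence $(A_n)$ has an \emph{exponential dichotomy} if there are $C>0$, $q\in(0,1)$ and projections $\Pi_n$ with $\Pi_{n+1}A_n=A_n\Pi_n$ such that $\|\mathcal A(m,n)\Pi_n\|$ and $\|\mathcal A(n,m)(\Id-\Pi_m)\|$ are at most $Cq^{m-n}$ for $m\ge n$. Its \emph{dichotomy spectrum} is the set of $\gamma>0$ for which $(\gamma^{-1}A_n)$ has none.
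\end{df}

By \cite{AS,Sie}, the spectrum is a finite union of compact intervals, and a sequence of linear coordinate changes, uniformly bounded together with their inverses, separates these intervals. Thus we may assume that
\[
\R^d=X_0\oplus X_1\oplus\dots\oplus X_r,\qquad A_n=\diag(A_n^0,\dots,A_n^r),
\]
that the sum is orthogonal, and that for any $0<\alpha<a_i$ and $\beta>b_i$ there is a $C$ with
\begin{equation}\label{growth}
\|\mathcal A(m,n)|_{X_i}\|\le C\beta^{m-n}\quad(m\ge n),\qquad
\|\mathcal A(m,n)|_{X_i}\|\le C\alpha^{m-n}\quad(m\le n).
\end{equation}
Sections 3 and 4 use only \eqref{growth}, so each $[a_i,b_i]$ may also be the convex hull of several spectral intervals. We write $x=(x_0,\dots,x_r)$, $x_s=(x_1,\dots,x_\ell)$ and $x_u=(x_{\ell+1},\dots,x_r)$. The maps $\pi_i$ and $\iota_i$ are the projection onto $X_i$ and the inclusion of $X_i$.

\begin{df}
A sequence of maps is \emph{uniformly $C^k$} if the maps are $C^k$ on a ball about $0$ independent of $n$, with derivatives up to order $k$ bounded independently of $n$. We call \eqref{sys} a \emph{$C^S$ system} if $(f_n)$ is uniformly $C^S$. It is \emph{locally $C^k$ conjugated} to $(\Lambda_n)$ if there are local diffeomorphisms $\Psi_n$ fixing $0$ such that $(\Psi_n)$ and $(\Psi_n^{-1})$ are uniformly $C^k$ and $\Psi_{n+1}\circ F_n=\Lambda_n\circ\Psi_n$ on a ball independent of $n$.
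\end{df}

Below, $\|\cdot\|_{C^k}$ is the largest supremum of the derivatives of orders $0,\dots,k$. We fix a smooth function $\chi$ equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$.

\begin{lm}\label{normalize}
Consider a $C^S$ system with $S\ge2$. After an arbitrarily small enlargement of the intervals and a block-diagonal linear change of coordinates, we have
\begin{equation}\label{adapted}
a_i|v|\le|A_n^iv|\le b_i|v|,\qquad v\in X_i,\quad i=0,\dots,r.
\end{equation}
Given $\delta>0$, after a further rescaling and a modification of $f_n$ away from $0$, we also have $\|f_n\|_{C^S(\R^d)}\le\delta$ for all $n$.
\end{lm}

\begin{proof}
Take $\alpha<a_i$ and $\beta>b_i$. For $v\in X_i$ put
\[
|v|_n^2:=\sum_{m\ge n}\beta^{-2(m-n)}|\mathcal A(m,n)v|^2+\sum_{m<n}\alpha^{-2(m-n)}|\mathcal A(m,n)v|^2 .
\]
By \eqref{growth} these Euclidean norms are uniformly equivalent to $|\cdot|$. Shifting the index gives $\alpha|v|_n\le|A_n^iv|_{n+1}\le\beta|v|_n$. Write $|v|_n=|T_nv|$ with $T_n$ positive definite, and use $T_n$ as the change of coordinates on $X_i$. Finally, replace $f_n(x)$ by $\chi(|x|)\varepsilon^{-1}f_n(\varepsilon x)$, whose $C^S$ norm is $O(\varepsilon)$.
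\end{proof}

These operations preserve the form \eqref{TNF} and any finite set of conditions \eqref{NR}. In Sections 3 and 4 we assume that they have been carried out. Constants $C$ are independent of $n$ and of the small parameters $\delta$ and $\eta$.

\begin{rmk}\label{intertwine}
Let $i\neq j$, and let $L_n:X_i\to X_j$ be a bounded sequence of linear maps with $L_{n+1}A_n^i=A_n^jL_n$. By \eqref{adapted},
\[
\sup_n\|L_n\|\le\min\{b_j/a_i,\,b_i/a_j\}\sup_n\|L_n\|,
\]
so $L_n=0$. In particular, $D\Psi_n(0)$ is block diagonal for any conjugacy to a Takens normal form. Composing with its inverse, we may always assume $D\Psi_n(0)=\Id$.
\end{rmk}

We now introduce the function spaces. For $\alpha\in\N_0^{r+1}$ let $\partial^\alpha=\partial_{x_0}^{\alpha_0}\cdots\partial_{x_r}^{\alpha_r}$, where derivatives are measured as multilinear maps. For $\tau\in\N_0^r$ consider the estimate
\begin{equation}\label{weight}
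|\partial^\alpha g(x)|\le c\prod_{i=1}^r|x_i|^{\max\{\tau_i-\alpha_i,\,0\}},\qquad|\alpha|\le k .
\end{equation}
Let $[g]_\tau$ be the least $c$ for which it holds on $\Omega:=\{x:|x_i|\le1,\ i=1,\dots,r\}$. The Leibniz rule gives, for any fixed bilinear product,
\begin{equation}\label{product}
[g\cdot g']_{\tau+\tau'}\le C[g]_\tau[g']_{\tau'},\qquad\text{and}\qquad [g]_\sigma\le[g]_\tau\quad\text{if }\sigma\le\tau .
\end{equation}
Put $Q:=\{0,\dots,\kappa\}^r$.

\begin{df}
Let $\tau\in Q$. A $C^k$ map $g:\R^d\to\R^d$ is \emph{of type $\tau$} if it is a homogeneous polynomial of degree $\tau_i$ in $x_i$ for every $i\geq1$ with $\tau_i<\kappa$. The Banach space $\E_\tau$ consists of the maps of type $\tau$ that satisfy \eqref{weight} on all of $\R^d$. The norm $\|g\|_\tau$ is the least such $c$.
\end{df}

If $g$ is of type $\tau$, $|\alpha|\le k$, and $\alpha_i>\tau_i$ for some $i\ge1$, then $\tau_i<\kappa$ and so $\partial^\alpha g=0$. Set $\chi_\tau(x):=\prod_{i:\tau_i=\kappa}\chi(|x_i|)$. By \eqref{product} and homogeneity in the remaining variables,
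\begin{equation}\label{cutoff}
\|\chi_\tau g\|_\tau\le C[g]_\tau\qquad\text{for every $g$ of type $\tau$.}
\end{equation}

\section{Center manifolds}

\noindent We need a center manifold that is small in the global $C^k$ norm. The proof is the usual graph transform (cf.\ \cite{HPS} and \cite[Proposition 3.1]{DTZ}).

\begin{prop}\label{center}
Suppose that \eqref{NR} holds for $\tau=0$ and $j=1,\dots,r$, and that $\|f_n\|_{C^{k+1}}\le\delta$ with $\delta$ small. Then there are $C^k$ maps $\phi_n:X_0\to X_1\oplus\dots\oplus X_r$ with $\phi_n(0)=0$, $D\phi_n(0)=0$ and $\|\phi_n\|_{C^k}\le C\delta$ such that $\Phi_n:=\iota_0+\phi_n$ and $w_n:=\pi_0F_n\circ\Phi_n$ satisfy
\begin{equation}\label{cm}
F_n\circ\Phi_n=\Phi_{n+1}\circ w_n,\qquad\|w_n-A_n^0\|_{C^k}\le C\delta .
\end{equation}
\end{prop}

\begin{proof}
Choose $\theta\in(0,1)$ such that $b_j<\nu_-^{k+\theta}$ for $1\le j\le\ell$ and $a_j>\nu_+^{k+\theta}$ for $j>\ell$. Let $\|u\|_*$ be the maximum of $\|u\|_{C^k}$ and the $\theta$-H\"older constant of $D^ku$. Let $\mathcal D$ be the set of sequences $\phi=(\phi_n)$ with $\phi_n(0)=0$ and $\|\phi\|_*:=\sup_{n,j}\|\pi_j\phi_n\|_*\le1$. By the Arzel\`a--Ascoli Theorem, $\mathcal D$ is complete in the uniform distance.

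For $\phi\in\mathcal D$ we have $\|f_n\circ\Phi_n\|_*\le C\delta$. Hence $w_n$ is a diffeomorphism of $X_0$ fixing $0$, and $\|w_n^{\pm1}-(A_n^0)^{\pm1}\|_*\le C\delta$. In the chain rule for $D^p(u\circ w_n)$, every term other than $D^pu(w_n)(Dw_n,\dots,Dw_n)$ contains a higher derivative of $w_n$. Since $\nu_-\le1\le\nu_+$, this gives
\[
\|u\circ w_n\|_*\le(\nu_+^{k+\theta}+C\delta)\|u\|_*,\qquad
\|u\circ w_n^{-1}\|_*\le(\nu_-^{-k-\theta}+C\delta)\|u\|_* .
\]
The first identity in \eqref{cm} is the fixed point equation of the map $\mathcal T$ defined by
\begin{align*}
\pi_j(\mathcal T\phi)_{n+1}&:=(A_n^j\pi_j\phi_n+\pi_jf_n\circ\Phi_n)\circ w_n^{-1},&&1\le j\le\ell,\\
\pi_j(\mathcal T\phi)_n&:=(A_n^j)^{-1}(\pi_j\phi_{n+1}\circ w_n-\pi_jf_n\circ\Phi_n),&&\ell<j\le r.
\end{align*}
By the choice of $\theta$ there is a $q<1$ with $\|\mathcal T\phi\|_*\le q\|\phi\|_*+C\delta$, so $\mathcal T\mathcal D\subset\mathcal D$. In the uniform distance, $w_n^{\pm1}$ and $f_n\circ\Phi_n$ depend on $\phi$ with Lipschitz constant $C\delta$. The maps composed with $w_n^{\pm1}$ have bounded Lipschitz constants. Therefore $\mathcal T$ has Lipschitz constant at most $q+C\delta<1$. Its fixed point satisfies $\|\phi\|_*\le C\delta/(1-q)$. Differentiating \eqref{cm} at $0$ and using Remark \ref{intertwine}, we get $D\phi_n(0)=0$.
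\end{proof}

\section{Nonautonomous Takens Theorem with the center exponent \texorpdfstring{$k$}{k}}

\subsection{Homological equations without loss of derivatives}
We call a sequence
\begin{equation}\label{Lam}
\Lambda_n(x)=\big(w_n(x_0),\,B_n^1(x_0)x_1,\dots,B_n^r(x_0)x_r\big)
\end{equation}
\emph{$\eta$-admissible} if $w_n-A_n^0$ and all $B_n^i-A_n^i$ have $C^k$ norm at most $\eta$ on $X_0$.

\begin{lm}\label{homological}
Suppose that \eqref{NR} holds for a given pair $\tau\in Q$, $j\in\{0,\dots,r\}$, and that $(\Lambda_n)$ is $\eta$-admissible with $\eta$ small. Then for each bounded sequence of $X_j$-valued maps $g_n\in\E_\tau$, the equation
\begin{equation}\label{hom}
h_{n+1}\circ\Lambda_n-A_n^jh_n=g_n,\qquad n\in\Z,
\end{equation}
has a unique bounded solution $(h_n)$ among $X_j$-valued maps in $\E_\tau$. It depends linearly on $(g_n)$, and $\sup_n\|h_n\|_\tau\le C\sup_n\|g_n\|_\tau$.
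\end{lm}

\begin{proof}
Composition with $\Lambda_n^{\pm1}$ preserves the type. We claim that for $g\in\E_\tau$,
\begin{equation}\label{onestep}
\|g\circ\Lambda_n\|_\tau\le(b^\tau\nu_+^k+C\eta)\|g\|_\tau,\qquad
\|g\circ\Lambda_n^{-1}\|_\tau\le\big((a^\tau\nu_-^k)^{-1}+C\eta\big)\|g\|_\tau .
\end{equation}
Let $|\alpha|\le k$. By the chain rule, $\partial^\alpha(g\circ\Lambda_n)(x)$ is a sum of boundedly many terms. Each of them is a derivative $\partial^\gamma g(\Lambda_n(x))$ with $|\gamma|\le|\alpha|$, applied to
\begin{itemize}
\item $\gamma_0$ factors $D^pw_n(x_0)$ with $p\ge1$;
\item for each $i\ge1$, $\alpha_i$ factors $D^pB_n^i(x_0)$ with $p\ge0$, and $\gamma_i-\alpha_i\ge0$ factors $D^pB_n^i(x_0)x_i$ with $p\ge1$.
\end{itemize}
Such a term vanishes unless $\gamma_i\le\tau_i$ for all $i\ge1$. In that case its norm is at most
\[
\|g\|_\tau\prod_{i=1}^r|B_n^i(x_0)x_i|^{\tau_i-\gamma_i}\,|x_i|^{\gamma_i-\alpha_i}
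\]
times the product of the norms of the $D^pw_n$ and $D^pB_n^i$ that occur. Exactly one term contains only $Dw_n$ and the undifferentiated $B_n^i$. It has $\gamma=\alpha$ and is bounded by
\[
\|g\|_\tau\,(\nu_++\eta)^{\alpha_0}\prod_{i=1}^r(b_i+\eta)^{\tau_i}|x_i|^{\tau_i-\alpha_i}.
\]
Every other term contains a factor of norm at most $\eta$, so it is bounded by $C\eta\|g\|_\tau\prod_i|x_i|^{\tau_i-\alpha_i}$. As $\alpha_0\le k$ and $\nu_+\ge1$, the first inequality in \eqref{onestep} follows. The second one is proved in the same way, because $\Lambda_n^{-1}$ has the form \eqref{Lam} with coefficients $C\eta$-close to those of $A_n^{-1}$.

By \eqref{NR}, either $b^\tau\nu_+^k<a_j$ or $a^\tau\nu_-^k>b_j$. Accordingly, write \eqref{hom} as
\[
h_n=(A_n^j)^{-1}(h_{n+1}\circ\Lambda_n-g_n)\qquad\text{or}\qquad h_{n+1}=(A_n^jh_n+g_n)\circ\Lambda_n^{-1}.
\]
By \eqref{adapted} and \eqref{onestep}, the right-hand side is an affine contraction of the space of bounded sequences, with a rate bounded away from $1$ for small $\eta$.
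\end{proof}

The first application is an invariant splitting along the center manifold.

\begin{lm}\label{splitting}
Fix $i\ge1$, and suppose that \eqref{NR} holds for $\tau=e_i$ and all $j\ne i$. Let $w_n:X_0\to X_0$ and $M_n:X_0\to\mathcal L(\R^d)$ vanish at $0$ and satisfy $\|w_n-A_n^0\|_{C^k}\le\eta$ and $\|M_n\|_{C^k}\le\eta$, with $\eta$ small. Then there are $C^k$ maps $E_n^i:X_0\to\mathcal L(X_i,\R^d)$ and $B_n^i:X_0\to\mathcal L(X_i)$ such that
\begin{equation}\label{split}
(A_n+M_n)E_n^i=(E_{n+1}^i\circ w_n)B_n^i .
\end{equation}
Moreover, $E_n^i-\iota_i$ and $B_n^i-A_n^i$ vanish at $0$ and have $C^k$ norm at most $C\eta$.
\end{lm}

\begin{proof}
Put $E_n^i=\iota_i+P_n$ with $\pi_iP_n=0$. The $X_i$-component of \eqref{split} gives $B_n^i=A_n^i+\pi_iM_nE_n^i$. The other components become
\[
(P_{n+1}\circ w_n)A_n^i-A_nP_n=(\Id-\pi_i)M_n(\iota_i+P_n)-(P_{n+1}\circ w_n)\pi_iM_n(\iota_i+P_n).
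\]
Since $\kappa\ge2$, the space $\E_{e_i}$ consists of the maps $x\mapsto P(x_0)x_i$, and its norm is equivalent to $\|P\|_{C^k}$. Componentwise, the left-hand side is the operator in \eqref{hom} with $B_n^l\equiv A_n^l$ for all $l$. On the unit ball, the right-hand side has norm and Lipschitz constant at most $C\eta$. Lemma \ref{homological} and the contraction principle give a solution of norm at most $C\eta$. At $x_0=0$ the right-hand side vanishes, so $P_n(0)=0$ by Remark \ref{intertwine}.
\end{proof}

\subsection{Construction of the conjugacy}
We restate the first part of the Main Theorem in a slightly more precise form.

\begin{thm}\label{takens}
Suppose that \eqref{NR} holds for all $j=0,\dots,r$ and all $\tau\in Q$ with $\tau\ne e_j$. Let $S=r\kappa+k+1$. Then every $C^S$ system \eqref{sys} is locally $C^k$ conjugated to a Takens normal form of the block-diagonal shape \eqref{Lam}, with $w_n$ and $B_n^i$ uniformly $C^k$.
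\end{thm}

\begin{proof}
Take $\Phi_n$ and $w_n$ from Proposition \ref{center}. Take $E_n^i$ and $B_n^i$ from Lemma \ref{splitting} with $M_n:=Df_n\circ\Phi_n$. They define a $C\delta$-admissible sequence \eqref{Lam} with $\Lambda_n(0)=0$ and $D\Lambda_n(0)=A_n$, which stays fixed from now on. We look for a solution of
\begin{equation}\label{conj}
K_{n+1}\circ\Lambda_n-A_nK_n=f_n\circ K_n
\end{equation}
near $0$ in the form
\[
K_n=\sum_{\tau\in Q}K_{n,\tau},\qquad K_{n,0}(x):=\Phi_n(x_0),\qquad K_{n,e_i}(x):=E_n^i(x_0)x_i .
\]
The unknowns are the maps $K_{n,\tau}\in\E_\tau$ with $|\tau|\ge2$. Let $\mathcal B$ be the closed unit ball of the space of such families, with the norm $\sup_{n,\tau}\|K_{n,\tau}\|_\tau$. The next lemma decomposes the right-hand side of \eqref{conj} in the same way.

\begin{lm}\label{decomp}
For each element of $\mathcal B$ we have $f_n\circ K_n=\sum_{\sigma\in Q}G_{n,\sigma}$, where $G_{n,\sigma}$ is of type $\sigma$ and
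\begin{equation}\label{low}
G_{n,0}=f_n\circ K_{n,0},\qquad G_{n,e_i}=Df_n(K_{n,0})K_{n,e_i}.
\end{equation}
For $|\sigma|\ge2$, the map from $\mathcal B$ to $\E_\sigma$ given by $\chi_\sigma G_{n,\sigma}$ is bounded by $C\delta$ and has Lipschitz constant at most $C\delta$.
\end{lm}

\begin{proof}[Proof of Lemma \ref{decomp}]
Write Taylor's formula for $u\in C^\kappa[0,1]$ as
\[
u(1)=\sum_{m=0}^\kappa\int_{[0,1]}u^{(m)}\,d\omega_m .
\]
Here $\omega_m$ is the point mass $1/m!$ at $0$ if $m<\kappa$, and $d\omega_\kappa=(1-t)^{\kappa-1}dt/(\kappa-1)!$. For $t\in[0,1]^r$ put
\[
Y_n(t,x):=\sum_{\tau\in Q}t^\tau K_{n,\tau}(x),\qquad
G_{n,\sigma}(x):=\int\partial_t^\sigma\big[f_n(Y_n(t,x))\big]\,d\omega_{\sigma_1}(t_1)\cdots d\omega_{\sigma_r}(t_r).
\]
Applying Taylor's formula in each $t_i$ in turn gives $\sum_\sigma G_{n,\sigma}=f_n\circ K_n$. Since $\kappa\ge2$, we also get \eqref{low}.

For $\sigma\ne0$, the integrand is a linear combination, with universal coefficients, of terms
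\begin{equation}\label{term}
t^\rho\,D^pf_n(Y_n)\big(K_{n,\tau^1},\dots,K_{n,\tau^p}\big),
\end{equation}
where $1\le p\le|\sigma|$, all $\tau^l\in Q\setminus\{0\}$, and $\rho=\tau^1+\dots+\tau^p-\sigma\ge0$.

Suppose that $\sigma_i<\kappa$. Then $t_i=0$ on the support of the measure. There $Y_n$ contains only the $K_{n,\tau}$ with $\tau_i=0$, so it does not depend on $x_i$. Also, \eqref{term} vanishes unless $\rho_i=0$, that is, unless $\tau_i^1+\dots+\tau_i^p=\sigma_i$. In that case every $\tau_i^l$ is less than $\kappa$, and \eqref{term} is a homogeneous polynomial of degree $\sigma_i$ in $x_i$. Hence $G_{n,\sigma}$ is of type $\sigma$.

The derivatives of $Y_n$ in $x$ of orders $1,\dots,k$ are uniformly bounded on $\Omega$, and $p+k+1\le S$. Therefore $[D^pf_n(Y_n)]_0\le C\delta$. By the mean value theorem, $D^pf_n(Y_n)$ is also $C\delta$-Lipschitz on $\mathcal B$ with respect to $[\,\cdot\,]_0$. Since $\sum_l\tau^l\ge\sigma$, \eqref{product} gives the same two bounds for \eqref{term} with respect to $[\,\cdot\,]_\sigma$. Integrating in $t$ and using \eqref{cutoff} completes the proof of the lemma.
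\end{proof}

We return to the proof of the theorem. Consider the system
\begin{equation}\label{pieces}
K_{n+1,\sigma}\circ\Lambda_n-A_nK_{n,\sigma}=\chi_\sigma G_{n,\sigma},\qquad \sigma\in Q,\quad|\sigma|\ge2 .
\end{equation}
Lemma \ref{homological}, applied for each $j$, inverts its left-hand side with a bound independent of $\delta$. By Lemma \ref{decomp}, for small $\delta$ the system becomes the fixed point equation of a contraction of $\mathcal B$. Its solution has norm at most $C\delta$.

For $|\sigma|\le1$ we have $\chi_\sigma=1$, and the equation in \eqref{pieces} holds by \eqref{cm}, \eqref{split} and \eqref{low}. Summing over all $\sigma\in Q$ gives \eqref{conj} for $|x|\le1/2$.

Finally, $\|K_n-\Id\|_{C^k(\Omega)}\le C\delta$. By \eqref{weight}, the pieces with $|\tau|\ge2$ vanish at $0$ together with their first derivatives, so $K_n(0)=0$ and $DK_n(0)=\Id$. Thus $K_n$ is a local diffeomorphism whose inverse is uniformly $C^k$, and $\Psi_n:=K_n^{-1}$ is the required conjugacy.
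\end{proof}

\begin{rmk}
All objects above are unique fixed points of contractions that commute with the shift of $n$. Hence, if $F_n$ does not depend on $n$, then neither do $\Psi_n$ and $\Lambda_n$.
\end{rmk}

\begin{rmk}\label{compare}
We explain how the theorem of \cite{DTZ} follows. Let $N\ge r\kappa+k$. Assume \eqref{DTZ}, together with the gap condition $b_\ell<\nu_-^N$, $\nu_+^N<a_{\ell+1}$ of \cite[Proposition 3.1]{DTZ}, which the proof there invokes. The only conditions of Theorem \ref{takens} that do not follow at once are those with $|\tau|=1$ and $j\ge1$. They can be arranged by grouping.

Put $\vartheta:=(\nu_+/\nu_-)^N$. Merge two neighboring intervals on the same side of $1$ whenever $a_{i+1}/b_i\le\vartheta$, and replace each group by its convex hull. Two sets $[a,b]^\tau\cdot[\nu_-,\nu_+]^N$ overlap if one is obtained from the other by replacing one factor by a merged neighbor. Hence each set of this form for the new intervals is a union of old ones of the same order. Its endpoints have ratio at least $\vartheta$, so it cannot lie inside a filled gap. Thus \eqref{DTZ} persists.

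For the new intervals, the conditions with $|\tau|=1$ and $j\ge1$ hold with the power $N$. For groups on the same side of $1$, this is because the remaining gaps have ratio greater than $\vartheta$. For groups on opposite sides, it follows from the conditions with $j=0$. So Theorem \ref{takens} applies to $C^{N+1}$ systems. If Proposition \ref{center} and Lemma \ref{splitting} are used with $N$ in place of $k$, the normal form is moreover $C^N$.
\end{rmk}

\subsection{Spectra with many intervals}
When there are many intervals of comparable size, the cube $Q$ contains multi-indices of unnecessarily high order. They can be discarded by adding the classical flatness argument of \cite{St2,Tak} to the proof.

Let $\underline a:=\min_{0\le j\le r}a_j$ and $\overline b:=\max_{0\le j\le r}b_j$. Choose integers $M_s,M_u\ge\kappa$ with
\begin{equation}\label{Ms}
b_\ell^{M_s}(\overline b\,\nu_+)^k<\underline a,\qquad a_{\ell+1}^{M_u}(\underline a\,\nu_-)^k>\overline b .
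\end{equation}
If $\ell=0$ or $\ell=r$, the meaningless inequality and the corresponding space below are omitted. Write $|\tau|_s:=\sum_{i\le\ell}\tau_i$ and $|\tau|_u:=\sum_{i>\ell}\tau_i$, and set
\[
Q':=\{\tau\in Q:\ |\tau|_s<M_s,\ |\tau|_u<M_u\}.
\]

\begin{thm}
Suppose that \eqref{NR} holds for all $j=0,\dots,r$ and all $\tau\in Q'$ with $\tau\ne e_j$. Then the conclusion of Theorem \ref{takens} holds for every $C^{M_s+M_u+k}$ system.
\end{thm}

\begin{proof}
Construct $\Lambda_n$, $K_{n,0}$ and $K_{n,e_i}$ as before. Let $\mathcal I_s$ be the Banach space of $C^k$ maps on $\R^d$ with
\[
|\partial_{x_0}^{\alpha_0}\partial_{x_s}^{\alpha_s}\partial_{x_u}^{\alpha_u}g(x)|\le c\,|x_s|^{M_s-\alpha_s}\max\{1,|x_u|\}^{k-\alpha_u},\qquad\alpha_0+\alpha_s+\alpha_u\le k,
\]
normed by the least $c$. Define $\mathcal I_u$ by exchanging $s$ and $u$. Repeat the computation of \eqref{onestep} with the two blocks $x_s,x_u$ in place of $x_1,\dots,x_r$. It shows that composition with $\Lambda_n$ has norm at most $b_\ell^{M_s}(\overline b\,\nu_+)^k+C\delta$ on $\mathcal I_s$. Likewise, composition with $\Lambda_n^{-1}$ has norm at most $a_{\ell+1}^{-M_u}(\underline a\,\nu_-)^{-k}+C\delta$ on $\mathcal I_u$. By \eqref{Ms}, the conclusion of Lemma \ref{homological} holds in both spaces for every $j$.

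We seek $K_n=K_{n,0}+Z_n+R_n$, where $Z_n=\sum_{\tau\in Q'\setminus\{0\}}K_{n,\tau}$ and $R_n=R_n^s+R_n^u$ with $R_n^s\in\mathcal I_s$ and $R_n^u\in\mathcal I_u$. Let $M:=M_s+M_u-1$. Omitting the index $n$, we have
\begin{align*}
f\circ K={}&\sum_{p<M}\frac{D^pf(K_0)Z^p}{p!}+\int_0^1\frac{(1-t)^{M-1}}{(M-1)!}D^Mf(K_0+tZ)Z^M\,dt\\
&+\int_0^1Df(K_0+Z+tR)(R^s+R^u)\,dt .
\end{align*}
After multiplication by $\chi_{(\kappa,\dots,\kappa)}$, the last integral is the sum of an element of $\mathcal I_s$ and an element of $\mathcal I_u$. Expand the other terms multilinearly. A term with factors $K_{\tau^1},\dots,K_{\tau^p}$ satisfies $[\,\cdot\,]_\rho\le C\delta$, where $\rho:=\sum_l\tau^l$. There are two possibilities.
\begin{itemize}
\item If $|\rho|_s\ge M_s$ or $|\rho|_u\ge M_u$, its product with $\chi_{(\kappa,\dots,\kappa)}$ lies in $\mathcal I_s$ or $\mathcal I_u$, respectively. This covers all terms with $p=M$.
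\item Otherwise its coefficient $D^pf(K_0)$ depends only on $x_0$. The term is then of type $\sigma\in Q'$, where $\sigma_i=\min\{\rho_i,\kappa\}$, and its product with $\chi_\sigma$ lies in $\E_\sigma$.
\end{itemize}
The terms with $|\sigma|\le1$ are those in \eqref{low}. Since $f$ has $M+k+1$ derivatives, all other terms have norm and Lipschitz constant at most $C\delta$ on the unit ball of the unknowns. The contraction argument now concludes as in Theorem \ref{takens}.
\end{proof}

\section{Sharpness of the conditions}

\noindent Throughout this section $k\ge2$. The following theorem gives statements (a)--(c) of the Main Theorem. Call a system \emph{obstructed} if it is not locally $C^k$ conjugated to any Takens normal form \eqref{TNF}. As before, the pairs $(\tau,j)$ with $\tau=e_j$ are always excluded from \eqref{NR}.

\begin{thm}\label{sharp}
\begin{itemize}
\item[(a)] Let intervals be given with $r=1$, or with $r=2$, $\ell=1$ and $\nu_\pm=1$. If \eqref{NR} fails for some $j$ and some $\tau\in Q$, then there is an obstructed polynomial system with exactly this spectrum.
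\item[(b)] Let $0\le k'<k$ be real and $N\in\N$. There is an obstructed polynomial system with $r=2$ and $\ell=1$ that satisfies \eqref{NR}, with $k'$ in place of $k$, for all $|\tau|\le N$.
\item[(c)] Let $r\ge2$ and $N_*:=(r-1)(k-1)+1$. There is an obstructed polynomial system that satisfies \eqref{NR} for all $|\tau|<N_*$. There is also an obstructed $C^{N_*-1}$ system that satisfies \eqref{NR} for all $\tau\in\N_0^r$.
\end{itemize}
\end{thm}

The examples are nonautonomous variants of the resonant maps of Sternberg and Hartman (\cite{St1,Hart}). They use coordinates $(y,z,z')\in\R^m\times\R\times\R^{m'}$, and each coordinate axis is assigned to one of the spaces $X_j$. For $n<0$ let
\begin{equation}\label{model}
F_n(y,z,z')=\big(Ly,\ \mu(z+g(y)),\ L'z'\big),
\end{equation}
where $L$ and $L'$ are diagonal and each multiplier lies in the interval to which its coordinate is assigned. The variable $z'$ only supplies a coordinate to each interval that is not otherwise used.

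For $n\ge0$ let $F_n$ be linear and diagonal, with each multiplier alternating between the two endpoints of its interval on longer and longer blocks of time. The dichotomy spectrum is then exactly the union of the given intervals.

Suppose that $(\Psi_n)$ conjugates this system to a Takens normal form, with $D\Psi_n(0)=\Id$ (Remark \ref{intertwine}). Then $(\Lambda_n)$ is uniformly $C^k$, and hence so are $w_n$, $A_n^s(\cdot)$ and $A_n^u(\cdot)$. In each example we shall verify the following property:
\begin{itemize}
\item[($*$)] $(\Lambda_n)$ has, for $n\le0$, a locally invariant sequence of uniformly $C^k$ graphs over the $y$-space that are tangent to it at $0$.
\end{itemize}
The images of these graphs under $\Psi_n^{-1}$ are again such graphs, by the inverse function theorem. Their $z$-components are uniformly $C^k$ functions $h_n$ with
\begin{equation}\label{graph}
h_{n+1}(Ly)=\mu\big(h_n(y)+g(y)\big),\qquad n<0,
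\end{equation}
on a fixed ball.

Property ($*$) is immediate if no $y$-coordinate is a center coordinate. Indeed, $\Lambda_n=A_n$ on $\{x_0=0\}$, so the $y$-space itself is invariant, for all $n\in\Z$.

\begin{lm}\label{nograph}
Let $L=\diag(\lambda,\nu)$ with $0<\lambda<1<\nu$. Let $g(y)=y_1^py_2^q$ with $0\le p,q\le k$ and $p+q\ge2$, where a variable with exponent zero is omitted. If $\mu=\lambda^p\nu^q$, then \eqref{graph} has no uniformly $C^k$ solution.
\end{lm}

\begin{proof}
Fix a small $\rho>0$ and let $T\in\N$. For $-T\le n\le0$ put $\varepsilon_n:=\rho\lambda^{n+T}$ and $\varepsilon'_n:=\rho\nu^n$. Let $D_n$ be the finite difference of $h_n$ at $0$ of order $p$ and step $\varepsilon_n$ in $y_1$, and of order $q$ and step $\varepsilon'_n$ in $y_2$, divided by $p!\,q!\,\varepsilon_n^p(\varepsilon'_n)^q$. Equation \eqref{graph} gives $D_{n+1}=D_n+1$.

Since $\varepsilon_{-T}=\rho$, we have $|D_{-T}|\le C\rho^{-p}\sup|\partial_{y_2}^qh_{-T}|$. Since $\varepsilon'_0=\rho$, we have $|D_0|\le C\rho^{-q}\sup|\partial_{y_1}^ph_0|$. Thus $T=D_0-D_{-T}$ is bounded independently of $T$, which is absurd.
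\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(a)}]
First let $r=2$, $\ell=1$ and $\nu_\pm=1$. If \eqref{NR} fails for $\tau=(p,q)\in Q$ and $j$, then $p+q\ge2$, and there are $\lambda\in[a_1,b_1]$, $\nu\in[a_2,b_2]$ and $\mu\in[a_j,b_j]$ with $\mu=\lambda^p\nu^q$. Take the example of Lemma \ref{nograph}, with $y_1$ stable, $y_2$ unstable and $z$ in $X_j$. Property ($*$) holds, so the system is obstructed.

Now let $r=1$. Replacing $F_n$ by $F_{-n-1}^{-1}$ if necessary, we may assume $b_1<\nu_-$. The conditions \eqref{NR} are then equivalent to the three inequalities
\begin{equation}\label{three}
b_1<\nu_-^k,\qquad b_1\nu_+^k<\nu_-,\qquad b_1^2\nu_+^k<a_1 .
\end{equation}
In each of the following cases we choose an example as in Lemma \ref{nograph} and verify ($*$).

\emph{Case 1: $b_1\ge\nu_-^k$.} Take $g=y_1^k$, $\mu=b_1$ and $\lambda=b_1^{1/k}\in[\nu_-,1)$. Let $X_0$ be the $y_1$-axis and $X_1$ the $z$-axis. The space $X_0$ is invariant under $\Lambda_n$, which is ($*$).

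\emph{Case 2: $b_1\nu_+^k\ge\nu_-$.} Take $g=y_1y_2^k$, $\lambda=b_1$, $\mu=\nu_-$ and $\nu=(\nu_-/b_1)^{1/k}\in(1,\nu_+]$. Let $X_1$ be the $y_1$-axis and $X_0$ the $(y_2,z)$-plane. The $y_2$-axis is invariant under $F_n$, and $\pi_0\Psi_{n+1}\circ F_n=w_n\circ\pi_0\Psi_n$. Hence the images $\Gamma_n\subset X_0$ of this axis under $\pi_0\Psi_n$ form a locally invariant sequence of curves for $(w_n)$, tangent to the $y_2$-axis. The surfaces $\Gamma_n\times X_1$ give ($*$).

\emph{Case 3: $b_1\nu_+^k<\nu_-$ and $b_1^2\nu_+^k\ge a_1$.} Let $X_1$ be the $(y_1,z)$-plane and $\lambda=b_1$. If $b_1^2\ge a_1$, take $g=y_1^2$ and $\mu=b_1^2$. Then no $y$-coordinate is a center coordinate, and ($*$) holds.

Otherwise take $g=y_1^2y_2^k$, $\mu=a_1$ and $\nu=(a_1/b_1^2)^{1/k}\in(1,\nu_+]$, and let $X_0$ be the $y_2$-axis. Then $\lambda\nu^k<1$ and $\mu<\lambda$, so $\lambda[1,\nu]^k$ meets neither $[1,\nu]$ nor $\{\mu\}$. We apply Lemma \ref{splitting} to the constant linear part $\diag(\nu,\lambda,\mu)$, with the intervals $[1,\nu]$, $\{\lambda\}$, $\{\mu\}$, and with $i$ the index of the $y_1$-axis. For $n<0$ we use the given $w_n$ and $M_n=\diag(0,A_n^s(\cdot)-A_n^s(0))$; for $n\ge0$ we use $w_n(x_0)=\nu x_0$ and $M_n=0$. The required smallness is achieved by rescaling $x_0$ and cutting off.

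Projecting \eqref{split} onto the $(y_1,z)$-plane gives uniformly $C^k$ fields of lines over $X_0$. Near $x_0=0$ they are invariant under $A_n^s(x_0)$ for $n<0$, and at $x_0=0$ they equal the $y_1$-axis. The surfaces swept out by these lines give ($*$).

In all three cases Lemma \ref{nograph} shows that the system is obstructed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(b)}]
Take the spectrum $\{\lambda\}\cup[1,\lambda^{-1/k}]\cup\{U\}$ with $0<\lambda<1$ and $U>\lambda^{-N-1}$. Use the example of Case 2 above, with one additional unstable coordinate $z'$. The surfaces $\Gamma_n\times X_1\times\{0\}$ still give ($*$), so the system is obstructed.

For $\tau=(p,q)$ with $p+q\le N$, the set to be tested is $J=\lambda^pU^q[1,\lambda^{-k'/k}]$.
\begin{itemize}
\item If $q=0$, then $J$ lies in the center interval for $p=0$, below $1$ for $p=1$, and below $\lambda$ for $p\ge2$.
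\item If $q=1$, then $J$ lies above the center interval, and also below $U$ when $p\ge1$.
\item If $q\ge2$, then $J$ lies above $U$.
\end{itemize}
So all the required conditions hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(c)}]
The spectrum is chosen so as to violate Samovol's criterion (\cite{Sam79}). Let $m=r-1$. Choose $\lambda_1,\dots,\lambda_m\in(0,1)$ with rationally independent logarithms and with
\begin{equation}\label{lacunary}
\lambda_p<(\lambda_1\cdots\lambda_{p-1})^k,\qquad p=2,\dots,m .
\end{equation}
For $s\in\{k,\,k-\frac12\}$ put $\sigma:=(s,k-1,\dots,k-1)\in\R^m$, $L:=\diag(\lambda_1,\dots,\lambda_m)$ and $\mu:=\lambda^\sigma$. Define
\[
g(y):=\begin{cases}y_1^k\,(y_2\cdots y_m)^{k-1},&s=k,\\ |y|^{s}\,(y_2\cdots y_m)^{k-1},&s=k-\frac12,\end{cases}
\]
and add a center coordinate $z'$ with multiplier $1$. The spectrum is $\{\lambda_1,\dots,\lambda_m,\mu,1\}$.

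By rational independence, the only possible nontrivial resonance is $\mu=\lambda^\sigma$. For $s=k$ it has order $N_*$. For $s=k-\frac12$ it is not a resonance, since $\sigma$ is not integral. In that case $g$ is homogeneous of degree $N_*-\frac12$ and smooth away from $0$, hence $C^{N_*-1}$.

Suppose that the system is not obstructed. Since all $y$-coordinates are stable, we obtain uniformly $C^k$ functions $h_n$, $n\in\Z$. They satisfy \eqref{graph} for $n<0$, and $h_{n+1}(Ly)=\mu h_n(y)$ for $n\ge0$.

Choose finitely supported signed measures $\omega$ and $\omega'$ on $[1/2,1]$ with the following properties:
\begin{itemize}
\item $\omega$ annihilates the polynomials of degree less than $k$, and $\int t^s\,d\omega=1$;
\item $\omega'$ annihilates the polynomials of degree less than $k-1$, and $\int t^{k-1}d\omega'=1$.
\end{itemize}
Fix a small $\rho>0$. For $T\in\N_0^m$ put $\varepsilon_i:=\rho\lambda_i^{T_i}$ and
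\[
D_n(T):=\varepsilon^{-\sigma}\int h_n(\varepsilon_1t_1,\dots,\varepsilon_mt_m)\,d\omega(t_1)\,d\omega'(t_2)\cdots d\omega'(t_m).
\]
Let $G(T)$ be the same expression with $g$ in place of $h_n$, and let $\mathbf 1=(1,\dots,1)$. Then
\begin{equation}\label{transport}
D_{n+1}(T+\mathbf 1)=\begin{cases}D_n(T)+G(T),&n<0,\\ D_n(T),&n\ge0.\end{cases}
\end{equation}
Taylor's formula in the single variable $y_1$, respectively $y_p$, gives
\begin{equation}\label{bounds}
|D_n(T)|\le C\varepsilon_1^k\varepsilon^{-\sigma},\qquad|D_n(T+e_p)-D_n(T)|\le C\varepsilon_p^k\varepsilon^{-\sigma}\quad(p\ge2).
\end{equation}

We claim that for $n\ge0$ the function $D_n$ does not depend on $T_2,\dots,T_m$. We argue by downward induction. Let $p\ge2$, and assume independence of all $T_i$ with $i>p$. By \eqref{transport}, the difference $D_n(T+e_p)-D_n(T)$ is unchanged when $(n,T)$ is replaced by $(n+l,T+l\mathbf 1)$. After this replacement, set the coordinates with index greater than $p$ equal to zero and apply \eqref{bounds}. The difference is then at most
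\[
C_T\Big(\lambda_p\prod_{i<p}\lambda_i^{-\sigma_i}\Big)^l,
\]
which tends to $0$ as $l\to\infty$ by \eqref{lacunary}. This proves the claim.

Consequently $D_0(l\mathbf 1)=D_0(le_1)$, and this is bounded in $l$ by \eqref{bounds}, because $s\le k$. The numbers $D_{-l}(0)$ are bounded as well. On the other hand, \eqref{transport} gives
\[
D_0(l\mathbf 1)-D_{-l}(0)=\sum_{i=0}^{l-1}G(i\mathbf 1).
\]
For $s=k$ we have $G\equiv1$. For $s=k-\frac12$ we have $G(i\mathbf 1)\to1$, because $(\lambda_p/\lambda_1)^i\to0$ for $p\ge2$. In both cases the sum is unbounded, a contradiction.
\end{proof}

\end{document}
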